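\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Mfr}{{\mathfrak M}}
\newcommand{\Nfr}{{\mathfrak N}}
\newcommand{\Sfr}{{\mathfrak S}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Fit}{{\rm Fit}}

\begin{document}

\title{$\Phi$-modules and ordinary Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note is about the main theorem of Pappas and Rapoport in \cite{PR}, which assembles Kisin's moduli
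schemes of finite flat group schemes \cite{Ki} into a stack, proper over the stack of \'etale $\Phi$-modules.
Their proof of properness goes through Drinfeld's theory of infinite-dimensional vector bundles. We give a
short proof of the whole theorem in which the only moduli space taken for granted is the Grassmannian of a
finite free module.

Fix $d\geq 1$ and a finite extension $K/\Q_p$ with residue field $k$ and ramification index $e$. Put $W=W(k)$
and write $\OO_K=W[u]/(E)$, with $E$ an Eisenstein polynomial. For a $\Z_p$-algebra $R$ put
$R_W=W\otimes_{\Z_p}R$ and $\Sfr_R=R_W[[u]]$. The Frobenius of $W$ extends $R$-linearly to an automorphism
$\phi$ of $R_W$, and to $R_W((u))$ by $\phi(\sum a_iu^i)=\sum\phi(a_i)u^{pi}$. If $B$ is an $R$-algebra, a
subscript $B$ on a module denotes base change along $\Sfr_R\to\Sfr_B$.

An object of the groupoid $\RR_d(R)$ is a finitely generated $R_W((u))$-module $M$ with an isomorphism
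$\Phi:\phi^*M\xrightarrow{\sim}M$, such that $M_{R'}$ is free of rank $d$ for some faithfully flat $R$-algebra
$R'$. An object of $\Cc_{d,K}(R)$ is a finitely generated $\Sfr_R$-module $\Mfr$, locally free of rank $d$ in the
same sense, with an isomorphism $\Phi:\phi^*\Mfr[1/u]\xrightarrow{\sim}\Mfr[1/u]$ such that
\begin{equation}\label{height}
E\,\Mfr\subset\Phi(\phi^*\Mfr)\subset\Mfr\ .
\end{equation}
Inverting $u$ defines $\theta:\Cc_{d,K}\to\RR_d$. Let $M_{d,K}$ be the projective $\Z_p$-scheme whose $R$-points
are the $\OO_K\otimes_{\Z_p}R$-submodules of $(\OO_K\otimes_{\Z_p}R)^d$ with $R$-projective quotient. Let
$L^+G(R)=GL_d(\Sfr_R)$ be the positive loop group of $G={\rm Res}_{W/\Z_p}GL_d$. A superscript $a$ denotes
restriction to $\Z/p^a\Z$-algebras. A hat denotes $p$-adic completion, i.e., restriction to algebras in which
$p$ is nilpotent.

\begin{thm}[{\cite[Thm.\ 0.1]{PR}}]\label{main}
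(i) For every $a\geq 1$, $\Cc^a_{d,K}$ is an Artin stack of finite type over $\Z/p^a\Z$, and
$\widehat\Cc_{d,K}=\varinjlim_a\Cc^a_{d,K}$.

\smallskip

\noindent (ii) There are morphisms
$$
\xymatrix{
 & \widetilde\Cc \ar[dl]_\pi \ar[dr]^\varphi & \\
\widehat\Cc_{d,K} & & \widehat M_{d,K}
}
$$
such that $\pi$ is a torsor under the $p$-adic completion of $L^+G$ and $\varphi$ is formally smooth.

\smallskip

\noindent (iii) For every $a\geq 1$, the morphism $\theta^a:\Cc^a_{d,K}\to\RR^a_d$ is representable and proper.
Thus $\widehat\theta:\widehat\Cc_{d,K}\to\widehat\RR_d$ is an inductive limit of such morphisms.
\end{thm}

In \cite{PR}, ``representable'' means representable by algebraic spaces. We obtain more: the fiber of
$\theta^a$ over any affine scheme $\Spec R$ is a projective $R$-scheme (Theorem \ref{proj}).

The difficulty in (iii) is the following. The fiber over $(M,\Phi)$ classifies the lattices in $M$ that satisfy
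(\ref{height}). When $M$ is free, an argument of Kisin \cite[Prop.\ 2.1.7]{Ki} traps these between two fixed free
lattices, and so embeds the fiber in a Grassmannian. In general no reference lattice is available: a
projective $R((u))$-module need not contain a lattice, even Zariski locally on $\Spec R$
\cite[3.2.2, 3.5.3]{Dr}. Pappas and Rapoport therefore place the fiber in the twisted affine Grassmannian of $M$,
apply Kisin's argument after a faithfully flat base change, and descend \cite[Thm.\ 2.5]{PR}. They need to know
that this Grassmannian is an ind-proper ind-algebraic space \cite[Prop.\ 3.8]{Dr}, which rests on Drinfeld's
theorem that Tate modules are elementary locally for the Nisnevich topology \cite[Thm.\ 3.4]{Dr}. The later
treatments known to us, by Emerton and Gee \cite[\S 5.4]{EG} and by Lin \cite[\S 3]{Li}, follow \cite{PR} and
likewise obtain algebraic spaces.

Our observation is that $\Phi$ itself removes the difficulty. Write $M\oplus M'=F$ with $F=R_W((u))^r$. As a
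topological $R$-module, $\phi^*M$ is a sum of $p$ copies of $M$. So $\Phi$ gives $M^p\simeq M$, and adding $M'$
to both sides gives
$$
\iota:\ M^{p-1}\oplus F\xrightarrow{\ \sim\ }F\ .
$$
Now $F$ does have a reference lattice, namely $F^+=\Sfr_R^r$. The map
$\Mfr\mapsto\iota(\Mfr^{p-1}\oplus F^+)$ embeds the fiber in the Grassmannian of $u^{-N}F^+/u^NF^+$ for an
explicit $N$, and its image is cut out by finitely many incidence conditions. All this takes place over $R$
itself. No theory of Tate modules, no localization or descent on $R$, and no algebraic spaces are involved.

The use of $\iota$ is the new point. The formal trick behind it is familiar from the Eilenberg swindle and
from Pe\l czy\'nski's decomposition method \cite{Pe}. Two estimates are taken over from earlier work, and each
is reproved in a few lines: Kisin's bound, and the contraction argument of \cite[Prop.\ 2.2]{PR}. In
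particular, our proof of (i) and (ii) is a shortened form of the one in \cite{PR}. It works directly on
$M_{d,K}$, without the affine Grassmannian and the auxiliary ind-stack used there.

The note is organized as follows. Section 1 contains two lemmas on projective modules. In section 2 we prove
(ii) and then (i). In section 3 we construct the embedding and prove (iii).

\section{Lattices with coefficients}

\subsection{}\label{lat}
Let $R$ be a $\Z_p$-algebra and write $\Sfr=\Sfr_R$. Set $F=R_W((u))^r$ and $F^+=\Sfr^r$. For $x\in F$ let
$v(x)=\sup\{n\mid x\in u^nF^+\}$. We give $F$ and its submodules the topology defined by $v$, and call a subset
{\it bounded} if $v$ is bounded below on it.

Let $M$ be a projective $R_W((u))$-module of rank $d$, written as the image of a projector $\epsilon$ on such an
$F$. A {\it lattice} in $M$ is a finitely generated projective $\Sfr$-submodule $\Mfr$ with $\Mfr[1/u]=M$. The
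$\Sfr$-module $L_0=\epsilon(F^+)$ need not be projective, but it is finitely generated and contains
$M\cap F^+$. Hence a submodule of $M$ is open and bounded if and only if it lies between $u^nL_0$ and
$u^{-n}L_0$ for some $n$. In particular, lattices are open and bounded. If $\Mfr$ is a lattice and $B$ is an
$R$-algebra, then $\Mfr_B$ is a lattice in $M_B$. It is the closure of the $B$-span of $\Mfr$, because the
$B$-span of $\Sfr$ is dense in $\Sfr_B$.

The next lemma is standard when $M$ is free, cf.\ \cite[\S 1.1]{Zh}.

\begin{lemma}\label{lattice}
a) An open and bounded $\Sfr$-submodule $\Mfr\subset M$ is a lattice if and only if $M/\Mfr$ is a projective
$R$-module.

b) A lattice $\Mfr$ is free of rank $d$, Zariski locally on $\Spec R$. If $J$ is an ideal in the Jacobson radical
of $\Sfr$, every lift to $\Mfr$ of a basis of $\Mfr/J\Mfr$ is a basis.
\end{lemma}

\begin{proof}
If $\Mfr$ is a lattice, then $M/\Mfr=\Mfr\otimes_\Sfr(\Sfr[1/u]/\Sfr)$ is a direct summand of a free $R$-module.

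Conversely, suppose that $M/\Mfr$ is projective, and let $u^nL_0\subset\Mfr\subset u^{-n}L_0$. The $R$-module
$\Mfr/u^nL_0$ is a direct summand of $M/u^nL_0$, hence of the finitely generated $R$-module $u^{-n}L_0/u^nL_0$.
So $\Mfr$ is finitely generated over $\Sfr$. The surjection $u:M/\Mfr\to M/\Mfr$ splits, so its kernel, which is
isomorphic to $P=\Mfr/u\Mfr$, is projective over $R$. Since $R_W$ is \'etale over $R$, the $R_W$-module $P$ is a
direct summand of $R_W\otimes_RP$ and is projective too. An $R_W$-linear section $P\to\Mfr$ gives a map
$P\otimes_{R_W}\Sfr=P[[u]]\to\Mfr$ which is bijective modulo $u$. It is surjective by Nakayama's lemma, and
injective because $\Mfr$ has no $u$-torsion. This proves a).

We have also seen that every lattice has the form $P\otimes_{R_W}\Sfr$. The projective module $P$ has rank $d$
because $M$ has. It is free locally on $\Spec R$, since $R_W$ becomes semi-local over each local ring of $R$.
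Finally, a lift of a basis generates $\Mfr$ by Nakayama's lemma, and $d$ generators of a projective module of
rank $d$ form a basis.
\end{proof}

\subsection{}
The fpqc-local conditions in the definitions are dealt with once and for all by the following lemma.

\begin{lemma}\label{fitting}
The modules underlying the objects of $\Cc_{d,K}(R)$ and of $\RR_d(R)$ are projective of rank $d$.
\end{lemma}

\begin{proof}
Fitting ideals commute with base change, and a finitely generated module is projective of rank $d$ if and only
if $\Fit_{d-1}=0$ and $\Fit_d=(1)$ \cite[Tags 07ZA, 07ZD]{St}. Let $\Sigma_R$ stand for $\Sfr_R$ or for
$R_W((u))$, and let $R\to R'$ be faithfully flat. As $\Sigma_R\to\Sigma_{R'}$ is injective, we only have to show
that an ideal $I\subset\Sigma_R$ with $I\Sigma_{R'}=\Sigma_{R'}$ contains a unit.

Clearing denominators, write $\sum f_jg_j=u^n$ with $f_j\in I\cap\Sfr_R$ and $g_j\in\Sfr_{R'}$, where $n=0$ if
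$\Sigma_R=\Sfr_R$. Since $\Sfr_R/u^{n+1}\to\Sfr_{R'}/u^{n+1}$ is faithfully flat, there are $h_j\in\Sfr_R$ with
$\sum f_jh_j\equiv u^n \bmod u^{n+1}$. This element of $I$ is a unit of $\Sigma_R$.
\end{proof}

\subsection{}\label{stack}
From now on $p^aR=0$, and we put $c=ea$. Since $E\equiv u^e\bmod p$, we have
\begin{equation}\label{uc}
u^c\in E\cdot R_W[u]\ .
\end{equation}
Thus $E$ is a unit in $R_W((u))$, and $\Sfr/E\Sfr=\OO_K\otimes_{\Z_p}R$.

By the two lemmas, an object of $\Cc_{d,K}(R)$ amounts to a projective $\Sfr$-module $\Mfr$ of rank $d$ with linear
maps $\Phi:\phi^*\Mfr\to\Mfr$ and $\Psi:\Mfr\to\phi^*\Mfr$ whose two composites are multiplication by $E$. This is
the same as a compatible system of such data over the rings $\Sfr/u^n=R\otimes_{\Z_p}W[u]/(u^n)$. Ordinary flat
descent over these rings shows that $\Cc^a_{d,K}$ is an fpqc stack.

\section{Coefficient spaces and local models}

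\subsection{}\label{locmod}
We first prove Theorem \ref{main} (ii). Let $\widetilde\Cc$ classify the objects of $\widehat\Cc_{d,K}$ together
with a basis of $\Mfr$. Passing to the matrix of $\Phi$, we have
$$
\widetilde\Cc(R)=\{A\in GL_d(R_W((u)))\mid A,\ EA^{-1}\in\Mat_d(\Sfr)\}\ .
$$
A change of basis by $g\in L^+G(R)$ replaces $A$ by $A\star g=g^{-1}A\phi(g)$. Bases exist locally on $\Spec R$,
so the morphism $\pi$ which forgets the basis is a torsor under the completion of $L^+G$.

By (\ref{uc}), any $\Sfr$-module $L$ with $E\Sfr^d\subset L\subset\Sfr^d$ is open and bounded in $R_W((u))^d$. As
$R_W((u))^d/\Sfr^d$ is $R$-free, Lemma \ref{lattice} a) says that $L$ is a lattice exactly when $\Sfr^d/L$ is
$R$-projective. Therefore $L\mapsto L/E\Sfr^d$ gives an identification
$$
M_{d,K}(R)=\{\hbox{lattices } L \hbox{ with } E\Sfr^d\subset L\subset\Sfr^d\}\ ,
$$
compatible with base change. Taking the columns of a matrix identifies $\widetilde\Cc(R)$ with the set of such
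lattices equipped with a basis. Let $\varphi(A)=A\Sfr^d$ be the morphism which forgets this basis. If $I\subset R$
is an ideal of square zero, then $\Sfr_R\to\Sfr_{R/I}$ is surjective with kernel of square zero. By Lemma
\ref{lattice} b), every basis of $L_{R/I}$ lifts to a basis of $L$. So $\varphi$ is formally smooth, and (ii) is
proved.

\subsection{}
We turn to (i). Put $n=c+1$ and $U=1+u^n\Mat_d(\Sfr)$. The functor
$$
\Gg(R)=L^+G(R)/U=GL_d(\Sfr/u^n)
$$
is a smooth affine group scheme over $\Z/p^a\Z$. Let $X(R)$ be the set of pairs consisting of a lattice
$L\in M_{d,K}(R)$ and a basis of $L/u^nL$ over $\Sfr/u^n$. By Lemma \ref{lattice} b), $X$ is isomorphic to
$M^a_{d,K}\times\Gg$, Zariski locally over $M^a_{d,K}$. Hence $X$ is a scheme of finite type over $\Z/p^a\Z$.

\begin{prop}\label{quot}
There is an action of $\Gg$ on $X$ for which $\Cc^a_{d,K}\simeq[X/\Gg]$.
\end{prop}

\begin{proof}
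The set $\widetilde\Cc(R)$ is stable under transposition. So we may also use the {\it rows} of a matrix to identify
$\widetilde\Cc(R)$ with the set of lattices $L\in M_{d,K}(R)$ equipped with a basis. Reducing the basis modulo
$u^nL$ gives a map $\widetilde\Cc(R)\to X(R)$. It is surjective by Lemma \ref{lattice} b), and its fibers are the
cosets $UA$.

We claim that, for $A\in\widetilde\Cc(R)$, the map $g\mapsto A\star g$ is a bijection $U\to UA$. Put
$\sigma(g)=A\phi(g)A^{-1}$, so that $A\star g=g^{-1}\sigma(g)A$. By (\ref{uc}) we have
$A^{-1}\in u^{-c}\Mat_d(\Sfr)$, whence
$$
\sigma(u^l\Mat_d(\Sfr))\subset u^{pl-c}\Mat_d(\Sfr)\subset u^{l+1}\Mat_d(\Sfr)\qquad\hbox{for } l\geq n\ .
$$
As $\sigma$ is additive and $\sigma(1)=1$, it is a contraction of the $u$-adically complete metric space $U$. For
$h\in U$, the equation $A\star g=hA$ says that $g$ is fixed by the contraction $g\mapsto\sigma(g)h^{-1}$. It
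therefore has exactly one solution $g\in U$, which proves the claim.

Thus the normal subgroup $U$ of $L^+G(R)$ acts freely on $\widetilde\Cc(R)$ by $\star$, with set of orbits $X(R)$.
It follows that $\Gg(R)$ acts on $X(R)$, and that the quotient groupoid of $X(R)$ by $\Gg(R)$ is equivalent to
that of $\widetilde\Cc(R)$ by $L^+G(R)$, functorially in $R$. The latter is the groupoid of those objects of
$\Cc_{d,K}(R)$ for which $\Mfr$ is free. Since $\Cc^a_{d,K}$ is a stack whose objects are locally free, passing to
the associated stacks gives the proposition.
\end{proof}

Hence $\Cc^a_{d,K}$ is an Artin stack of finite type. An algebra in which $p$ is nilpotent is a
$\Z/p^a\Z$-algebra for all large $a$, so $\widehat\Cc_{d,K}=\varinjlim_a\Cc^a_{d,K}$ and
$\widehat\theta=\varinjlim_a\theta^a$. This proves (i).

\section{Kisin varieties and Grassmannians}

Let $R$ be a $\Z/p^a\Z$-algebra, and let $M$ be a projective $R_W((u))$-module of rank $d$ with an isomorphism
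$\Phi:\phi^*M\xrightarrow{\sim}M$. For an $R$-algebra $B$ set
$$
Z(B)=\{\hbox{lattices }\Mfr\subset M_B\hbox{ which satisfy (\ref{height})}\}\ .
$$
By Lemmas \ref{lattice} b) and \ref{fitting}, every fiber product $\Cc^a_{d,K}\times_{\RR^a_d}\Spec R$ is a
functor of this form. So Theorem \ref{main} (iii) is a consequence of the following result, whose proof occupies
\S\S \ref{op}--\ref{closed}.

\begin{thm}\label{proj}
The functor $Z$ is represented by a finitely presented closed subscheme of the Grassmannian of direct summands
(of all ranks) of a finite free $R$-module. In particular, $Z$ is a projective $R$-scheme.
\end{thm}

\subsection{}\label{op}
We begin by describing $\Phi$ through $B$-linear operators. The elements $1,u,\ldots,u^{p-1}$ form a basis of
$B_W((u))$ over the image of $\phi$, so $\phi^*M_B=\bigoplus_{i=0}^{p-1}u^i\otimes M_B$. Put
$\Phi_i(m)=\Phi(u^i\otimes m)$. Then every $m\in M_B$ has a unique expression
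\begin{equation}\label{digits}
m=\Phi_0(m_0)+\cdots+\Phi_{p-1}(m_{p-1})\ ,\qquad m_i\in M_B\ .
\end{equation}
We write $m_i=\psi_i(m)$; these are analogues of Fontaine's operator $\psi$. For a lattice $\Mfr$ we have
$\Phi(\phi^*\Mfr)=\sum_i\Phi_i(\Mfr)$. Hence {\it condition (\ref{height}) says that $\Mfr$ is stable under all
the operators $\Phi_i$ and $\psi_i\circ E$}.

Write $F=M\oplus M'$ as in \S \ref{lat}. There is an integer $s\geq0$, independent of $B$, such that for
$m\in M_B$ and $m'\in M'_B$,
\begin{gather}
p\min_iv(m_i)-s\ \leq\ v(m)\ \leq\ p\min_iv(m_i)+s\ ,\label{est1}\\
\min(v(m),v(m'))\ \geq\ v(m+m')-s\ .\label{est2}
\end{gather}
Indeed, the standard basis identifies $\phi^*F$ with $F$, and $\sum u^i\otimes m_i$ with $y=\sum u^i\phi(m_i)$.
The summands of $y$ involve disjoint sets of powers of $u$, so $v(y)=\min_i(i+p\,v(m_i))$. Extend $\Phi$ and
$\Phi^{-1}$ by zero on $\phi^*M'$ and on $M'$. These two maps, which carry $y$ to $m$ and $m$ to $y$, and the
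projectors $\epsilon$ and $1-\epsilon$, are now given by four matrices over $R_W((u))$. If their entries lie in
$u^{-s_0}\Sfr_R$, with $s_0\geq 0$, then $s=s_0+p$ works.

In particular, the $\Phi_i$ and $\psi_i$ are continuous. They are compatible with homomorphisms $B\to B'$.

\subsection{}
Next comes Kisin's bound: every $\Mfr\in Z(B)$ satisfies
\begin{equation}\label{bound}
M_B\cap u^{s+c+1}F^+_B\ \subset\ \Mfr\ \subset\ u^{-s}F^+_B\ .
\end{equation}
We may assume $M_B\neq0$. Since $\Mfr$ is bounded, we can choose $m\in\Mfr$ with $v(m)$ minimal. Then
$\Phi_0(m)\in\Mfr$, so (\ref{est1}) gives $v(m)\leq p\,v(m)+s$, and $v(m)\geq-s$.

Since $\Mfr$ is open, we can also choose $m\in M_B\setminus\Mfr$ with $v(m)$ maximal. By the uniqueness in
(\ref{digits}), $\Phi_0(m)$ does not lie in $\sum_i\Phi_i(\Mfr)$, which contains $E\Mfr\supset u^c\Mfr$. Thus
$u^{-c}\Phi_0(m)\notin\Mfr$, so (\ref{est1}) gives $p\,v(m)-s-c\leq v(m)$, and $v(m)\leq s+c$.

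\subsection{}
We now construct the embedding. Put $N=p(s+c+1)+2s$. Let $Y(B)$ be the set of $B$-submodules $\Lambda\subset F_B$
such that $F_B/\Lambda$ is projective and
\begin{equation}\label{between}
u^NF^+_B\subset\Lambda\subset u^{-N}F^+_B\ .
\end{equation}
As $F_B/u^{-N}F^+_B$ is $B$-free, $Y$ is the Grassmannian of direct summands of the finite free $R$-module
$u^{-N}F^+/u^NF^+$. Given $B\to B'$, the image $\Lambda'\in Y(B')$ of $\Lambda$ is the closure of the $B'$-span of
$\Lambda$, and
\begin{equation}\label{bc}
F_{B'}/\Lambda'=(F_B/\Lambda)\otimes_BB'\ .
\end{equation}

Define $\iota:M_B^{p-1}\oplus F_B\to F_B$ by
$$
\iota(m_1,\ldots,m_{p-1},\ m_0+m')=\Phi_0(m_0)+\cdots+\Phi_{p-1}(m_{p-1})+m'\ ,
$$
where $m_i\in M_B$ and $m'\in M'_B$. By \S \ref{op}, this is a $B$-linear homeomorphism, compatible with
homomorphisms $B\to B'$. For $\Mfr\in Z(B)$ set
$$
\Lambda(\Mfr)=\iota(\Mfr^{p-1}\oplus F^+_B)\ .
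$$

Let us check that $\Lambda(\Mfr)\in Y(B)$. The quotient
$F_B/\Lambda(\Mfr)\simeq(M_B/\Mfr)^{p-1}\oplus F_B/F^+_B$ is projective by Lemma \ref{lattice} a). To verify
(\ref{between}), write $x\in F_B$ as $\sum_{i=0}^{p-1}\Phi_i(m_i)+m'$. If $x\in\Lambda(\Mfr)$, then $v\geq-s$ on
$m'$ and on all the $m_i$, by (\ref{est2}) and (\ref{bound}). So $v(x)\geq-ps-s\geq-N$ by (\ref{est1}). If on the
other hand $v(x)\geq N$, then (\ref{est2}) and (\ref{est1}) give $v(m')\geq N-s\geq0$ and
$v(m_i)\geq(N-2s)/p=s+c+1$. So $m_0+m'\in F^+_B$, all the $m_i$ lie in $\Mfr$ by (\ref{bound}), and
$x\in\Lambda(\Mfr)$.

In both $Z$ and $Y$, base change consists in taking the closure of the span, and this commutes with $\iota$. Hence
$\Mfr\mapsto\Lambda(\Mfr)$ is a morphism of functors $Z\to Y$. It is injective because $p-1\geq1$.

\subsection{}\label{closed}
It remains to find equations for the image. Choose $w$ with $W=\Z_p[w]$, and consider the finite set of operators
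$$
T=\{1,\ w,\ u,\ \Phi_0,\ldots,\Phi_{p-1},\ \psi_0\circ E,\ldots,\psi_{p-1}\circ E\}
$$
on $M_B$. For $t\in T$ and $1\leq i,j\leq p-1$, let $t_{ij}$ be the endomorphism of $M_B^{p-1}\oplus F_B$ whose
block matrix has $t$ in position $(i,j)$ and zero elsewhere. Let ${\rm in}$ and ${\rm pr}$ be the inclusion of,
and the projection onto, the last summand $F_B$. We claim that $\Lambda\in Y(B)$ comes from $Z(B)$ if and only if
\begin{equation}\label{eqs}
\iota({\rm in}(F^+_B))\subset\Lambda\ ,\qquad {\rm pr}(\iota^{-1}\Lambda)\subset F^+_B\ ,\qquad
\iota\, t_{ij}\,\iota^{-1}(\Lambda)\subset\Lambda\quad\hbox{for all } t,i,j\ .
\end{equation}

These conditions are necessary by \S \ref{op}. Suppose that they hold. The first two give
$\iota^{-1}\Lambda=\Nfr\oplus F^+_B$ with $\Nfr\subset M_B^{p-1}$. The third, for $t=1$, gives
$\Nfr=\Mfr^{p-1}$ for a $B$-submodule $\Mfr\subset M_B$; for the other $t$ it says that $\Mfr$ is stable under $T$.
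We have $\Mfr=\Phi_1^{-1}(\Lambda)$, so $\Mfr$ is open and bounded by (\ref{est1}) and (\ref{between}). Being
open, it is closed; being also stable under $w$ and $u$, it is an $\Sfr_B$-submodule. The quotient $M_B/\Mfr$ is a
direct summand of $F_B/\Lambda$, so $\Mfr$ is a lattice by Lemma \ref{lattice} a). It satisfies (\ref{height}) by
\S \ref{op}. This proves the claim.

Finally, let $\Lambda\in Y(B)$ be arbitrary. Each of the finitely many conditions (\ref{eqs}) has the form
$f(\Lambda_1)\subset\Lambda_2$. Here $\Lambda_1,\Lambda_2\in\{\Lambda,F^+_B\}\subset Y(B)$, and $f$ is a continuous
linear endomorphism of $F_B$, defined compatibly for all $B$. By continuity and (\ref{bc}), the condition holds
after a base change $B\to B'$ if and only if $f(\Lambda_1)$ maps to zero in $(F_B/\Lambda_2)\otimes_BB'$. Write the
projective module $F_B/\Lambda_2$ as a direct summand of a free module. The condition then says that $B\to B'$
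kills the ideal generated by the coordinates of the elements of $f(\Lambda_1)$. This ideal is finitely generated,
because for large $l$ we have $f(u^lF^+_B)\subset\Lambda_2$, and $\Lambda_1/u^lF^+_B$ is a finitely generated
$B$-module.

Thus $Z\to Y$ is a closed immersion of finite presentation. This proves Theorem \ref{proj}, and with it Theorem
\ref{main}. \qed

\begin{Remark}
a) We have used only that $E$ is a monic polynomial satisfying (\ref{uc}). The proof therefore applies to any
height $h$, with $E$ and $\OO_K$ replaced by $E^h$ and $W[u]/(E^h)$. It also applies to $E=u^{2m}$ over arbitrary
$\Z_p$-algebras. After replacing $\Phi$ by $u^m\Phi$, this case gives the algebraicity and properness statements
for the stacks $\Cc_m$ in \cite[Thm.\ 2.1 a), Cor.\ 2.6 b)]{PR}.

b) Theorem \ref{proj} does not require $M$ to be free locally on $\Spec R$. So, for the Frobenius
$u\mapsto u^p$, it also covers the variant of $\RR_d$ in \cite{EG}, which allows all projective modules of rank $d$.

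c) That $\RR_d$ satisfies fpqc descent follows from \cite[Thm.\ 3.11]{Dr}. This property of the target is not among
the assertions of Theorem \ref{main}, and we have neither used nor reproved it.

d) In the language of \cite[\S 3.3]{Dr}, the isomorphism $\iota$ shows that the class of $M$ in $K_{-1}(R)$, which
obstructs the existence of a lattice, is killed by $p-1$. Compare Remark (a) after \cite[Prop.\ 3.8]{Dr}, where
projectivity is obtained under the hypothesis that the determinant gerbe of $M$ is trivial.
\end{Remark}

\end{document}
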